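\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Justification of the full dispersion KP approximation]{Justification of the full dispersion KP approximation for water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two uncoupled full dispersion Kadomtsev--Petviashvili equations approximate weakly transverse three-dimensional water waves with an error $O(\eps)$ on the time scale $1/\eps$. This rate is optimal, and the localised data need no zero-mass constraint. The proof rests on a uniform bound for a hyperbolic analogue of the \emph{asymmetric Bessel functions} of Pilod, Saut, Selberg and Tesfahun. As a consequence, we find the exact accuracy of the classical KP equation: for every non-zero right-going Schwartz datum, its error in Sobolev norms is of order $\eps^{1/6}$, $\eps^{1/2}$ or $\eps^{5/6}$.
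\end{abstract}

\maketitle

\section{Introduction}

\subsection{The models and their physical background}

The Kadomtsev--Petviashvili (KP) equation
\begin{equation}\label{KP}
\partial_tv+\partial_xv+\frac\eps2\partial_x^{-1}\partial_y^2v+\frac\eps2\Big(\frac13-\beta\Big)\partial_x^3v+\frac{3\eps}4\partial_x(v^2)=0
\end{equation}
is the standard model for long surface waves of small amplitude $\eps$ that vary slowly across their direction of propagation \cite{KP,AS}. The parameter $\beta\ge0$ measures surface tension.

The system it is meant to approximate involves two more parameters, the shallowness $\mu$ and the transversality $\gamma$. We take $\eps,\mu,\gamma\in(0,1]$ and write throughout
\[
\nabla=(\partial_x,\gamma\partial_y),\qquad \Delta=\nabla\cdot\nabla,\qquad |D|=(-\Delta)^{1/2}.
\]
Over a flat bottom, the elevation $\zeta$ and the surface potential $\psi$ satisfy
\begin{equation}\label{WW}
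\left\{\begin{aligned}
&\partial_t\zeta-\mu^{-1}G[\eps\zeta]\psi=0,\\
&\partial_t\psi+\zeta+\frac\eps2|\nabla\psi|^2-\eps\mu\frac{(\mu^{-1}G[\eps\zeta]\psi+\eps\nabla\zeta\cdot\nabla\psi)^2}{2(1+\eps^2\mu|\nabla\zeta|^2)}
=\beta\mu\nabla\cdot\frac{\nabla\zeta}{\sqrt{1+\eps^2\mu|\nabla\zeta|^2}} .
\end{aligned}\right.
\end{equation}
Here $G[\eps\zeta]\psi=(\partial_z\phi-\eps\mu\nabla\zeta\cdot\nabla\phi)|_{z=\eps\zeta}$, where $\mu\Delta\phi+\partial_z^2\phi=0$ for $-1<z<\eps\zeta$, $\phi|_{z=\eps\zeta}=\psi$ and $\partial_z\phi|_{z=-1}=0$. The \emph{KP regime} is $\eps=\mu=\gamma^2$.

In one space dimension, the KdV approximation has an error $O(\eps)$ up to times of order $1/\eps$ for localised data \cite{BCL,La}. Much less is known for KP. Following work on model problems \cite{GS,BL} and on consistency \cite{L1,LS1}, the KP approximation of \eqref{WW} was justified by Alvarez-Samaniego and Lannes \cite{AL} for $\beta=0$; see Ming, Zhang and Zhang \cite{MZZ} for $\beta>0$. The error in \cite{AL} is only $o(1)$, and the data must satisfy a zero-mass constraint: $\partial_y^2\zeta_0$ and $\partial_y^2\partial_x\psi_0$ must be second $x$-derivatives of Sobolev functions. Under similar constraints, Melinand \cite{Me} obtained an $L^\infty$ error of order $\sqrt\eps$ for a rotating Boussinesq system. The weakly transverse Boussinesq systems of \cite{LS1,LSX} reach $O(\eps)$ without constraint, but they are coupled systems rather than scalar equations.

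The difficulty comes from the operator $\partial_x^{-1}$ in \eqref{KP}. To avoid it, Lannes \cite{La} proposed to keep the exact dispersion relation. Set
\begin{gather*}
\Lambda=i\sgn(D_x)|D|,\qquad R=(R_1,R_2)=\Lambda^{-1}\nabla,\qquad \mathcal T=\frac{\tanh(\sqrt\mu|D|)}{\sqrt\mu|D|},\\
L=\mathcal T^{1/2}(1+\beta\mu|D|^2)^{1/2},\qquad M=\mathcal T^{1/2}(1+\beta\mu|D|^2)^{-1/2}.
\end{gather*}
The full dispersion KP (FDKP) equations for the right-going and left-going waves are
\begin{equation}\label{FDKP}
\partial_tu_\pm\pm L\Lambda u_\pm\pm\frac{3\eps}4\partial_x(u_\pm^2)=0,\qquad u_\pm|_{t=0}=u^0_\pm:=\frac12(\zeta_0\pm M\Lambda\psi_0).
\end{equation}
Their basic properties are studied in \cite{LS2}, and their dispersive estimates were proved by Pilod, Saut, Selberg and Tesfahun \cite{PSST}. For waves independent of $y$ they reduce to Whitham equations, which Emerald \cite{Em} derived rigorously from \eqref{WW}.

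To our knowledge, no error estimate between \eqref{FDKP} and \eqref{WW} has been proved. In particular, it has remained open whether FDKP is more accurate than KP, as it was designed to be. The answer is not obvious. The symbol of $\Lambda$ jumps at zero $x$-frequency, where the two families of waves can travel in the same direction, and the nonlinearity in \eqref{FDKP} is correct only for waves moving almost parallel to the $x$-axis.

\subsection{Statement of the results}

We compare solutions on any time interval on which they obey uniform bounds:
\begin{itemize}
\item[$(\mathrm H_N)$] $(\zeta,\psi)$ solves \eqref{WW} and $u_\pm$ solve \eqref{FDKP} on $[0,T/\eps]$, and on this interval
\[
1+\eps\zeta\ge C_0^{-1},\qquad \|\zeta\|_{H^N}+\|\nabla\psi\|_{H^N}+\|u_+\|_{H^N}+\|u_-\|_{H^N}\le C_0 .
\]
\end{itemize}
For $\beta=0$ such solutions are known to exist. Given $N$, there is $N'$ with the following property: if $\|\zeta_0\|_{H^{N'}}+\|\nabla\psi_0\|_{H^{N'}}\le C_1$, then $(\mathrm H_N)$ holds for all $\eps\le\eps_0$ and $\mu,\gamma\in(0,1]$, where $\eps_0,T,C_0$ depend only on $N$ and $C_1$. For \eqref{WW} this is due to \cite{AL}, in the form of \cite[Theorem 4.16]{La}. For \eqref{FDKP} it follows from the usual energy method \cite{LS2}. For $\beta>0$ we keep $(\mathrm H_N)$ as a hypothesis, and refer to \cite{MZZ} and \cite[Chapter 9]{La} for the existence theory.

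Define
\[
\delta=\eps+\mu+\gamma^2,\qquad \mathcal E_s(t)=\|\zeta-(u_++u_-)\|_{H^s}+\|M\nabla\psi-R(u_+-u_-)\|_{H^s}.
\]

\begin{theorem}[Accuracy of FDKP]\label{T1}
Let $\beta\ge0$ and $s\in\mathbb N$. There is $N=N(s)$ such that, under $(\mathrm H_N)$, the following estimates hold for $0\le t\le T/\eps$, with $C=C(\beta,s,T,C_0)$.
\begin{itemize}
\item[(i)] If $u_\pm^0=f_\pm+\Lambda g_\pm$ with $\|f_\pm\|_{W^{N,1}}+\|g_\pm\|_{H^N}\le C_0$, then
\[
\mathcal E_s(t)\le C\eps(1+\delta t).
\]
\item[(ii)] Without any localisation assumption,
\[
\mathcal E_s(t)\le C\eps\,\gamma^{-1/2}\log^{1/2}(3+\delta^{-1})\,(1+\delta t).
\]
\end{itemize}
In the KP regime the error on $[0,T/\eps]$ is therefore $O(\eps)$ in case \textup{(i)} and $O(\eps^{3/4}|\log\eps|^{1/2})$ in case \textup{(ii)}, as $\eps\to0$.
\end{theorem}

\begin{remark}
Case \textup{(i)} covers all data with $\zeta_0\in W^{N,1}$ and $\psi_0\in H^N$. It also covers right-going data $u_+^0\in W^{N,1}$, $u_-^0=0$, of arbitrary mass. The rate $\eps$ is optimal; see Subsection \ref{opt}. We do not claim that \textup{(ii)} is optimal.
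\end{remark}

Theorem \ref{T1} is precise enough to identify the error of the KP equation. For a real $f\in\mathcal S(\R^2)$, let
\[
j(f)=\begin{cases}0&\text{if }\int f\,dx\not\equiv0,\\ 1&\text{if }\int f\,dx\equiv0\text{ and }\int xf\,dx\not\equiv0,\\ 2&\text{otherwise.}\end{cases}
\]
We understand \eqref{KP} in its Duhamel form, which requires no constraint. A datum in $H^N$ then gives a solution that is continuous and bounded in $H^N$ on an interval of length of order $1/\eps$ \cite{IN,MST}.

\begin{theorem}[Exact accuracy of KP]\label{T2}
Let $\beta\ge0$, $s\in\mathbb N$, $\eps=\mu=\gamma^2$, and let $N$ be large in terms of $s$. Let $f\in\mathcal S(\R^2)$ be real and non-zero, and take $u_+^0=f$, $u_-^0=0$. Assume that $(\mathrm H_N)$ holds for all small $\eps$ with fixed $T$ and $C_0$, and that the solution $v$ of \eqref{KP} with datum $f$ belongs to $C([0,T/\eps];H^N)$. Then, for every $\tau\in(0,T]$, there are $c,C>0$ such that for all small $\eps$
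\[
c\,\eps^\alpha\le\|(\zeta-v)(\tau/\eps)\|_{L^2}\le\sup_{0\le t\le T/\eps}\|(\zeta-v)(t)\|_{H^s}\le C\eps^\alpha,\qquad \alpha=\frac{2j(f)+1}6 .
\]
\end{theorem}

For $\beta=0$ the hypotheses hold when $T$ is small enough. The theorem shows that no number of vanishing moments brings the KP error below $\eps^{5/6}$. Thus FDKP is strictly more accurate than KP for every such datum.

Let us describe the proof of Theorem \ref{T1}. We add to the FDKP solution an explicit quadratic corrector. It contains terms such as $\Lambda^{-1}u_-\,\partial_xu_+$, which describe the phase shift in a collision, so we need to bound $\Lambda^{-1}u_\pm$ in $L^\infty$. An estimate by absolute values loses a factor $\log(1/\gamma)$.

To remove this loss we start from a splitting used in \cite{PSST}. There, the kernel of $e^{tL\Lambda}$ is split along the jump of $\sgn(D_x)$ into two conjugate halves. Each half is written in terms of an asymmetric Bessel function, the Fourier transform of a half circle, and is estimated by van der Corput's lemma and bounds on the symbol. We carry out this splitting at fixed transverse frequency, where the half circle becomes half a branch of a hyperbola. The resulting function can be logarithmically large, but only its imaginary part enters the kernel of $\Lambda^{-1}e^{tL\Lambda}$, and that part is bounded.

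Three other ingredients are borrowed. The summation over scales in Section \ref{S2} follows Stein and Wainger \cite{SW}. The corrector uses the classical identity for the null form $Q_0$ (see \cite{Kl}); one-dimensional correctors for counter-propagating waves appear in \cite{BCL,Wr}. The symmetrising change of variables in Lemma \ref{stab} is of the type introduced in \cite{BCL}, and is the one used in \cite{LSX}.

\medskip
Section \ref{S2} contains the bound on the Bessel function, and Section \ref{S3} applies it to the FDKP flow. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}. Elementary facts about the symbols are collected in the appendix.

\medskip
\noindent\textbf{Notation.} The variables dual to $(x,y)$ are $(\xi,\eta)$. We write
\[
\sigma=\sgn\xi,\qquad k=\gamma|\eta|,\qquad r=\sqrt{\xi^2+k^2},\qquad \varpi=(1+\xi^2+\eta^2)^{1/2},\qquad \langle P\rangle=(1+P^2)^{1/2}.
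\]
The symbol of $L\Lambda$ is $i\sigma\omega(r)$, where
\[
\omega(r)=r+\mu^{-1/2}h_\beta(\sqrt\mu\,r),\qquad h_\beta(z)=z(1+\beta z^2)^{1/2}\Big(\frac{\tanh z}z\Big)^{1/2}-z .
\]
The operator $\Lambda$ is real and skew-adjoint, and $\Lambda^2=\Delta$, $\nabla=R\Lambda$, $R\cdot R=1$, $0\le R_1\le1$. We also use
\begin{equation}\label{AB}
A=\Lambda-\partial_x,\qquad B=\Lambda+\partial_x,\qquad\text{so that}\qquad AB=\gamma^2\partial_y^2 .
\end{equation}
Their symbols satisfy $|A|\le k$ and $r\le|B|\le 2r$.

Sobolev norms are the usual ones and do not depend on $\gamma$. Constants in $\lesssim$ never depend on $\eps,\mu,\gamma,t$. In Sections \ref{S3} and \ref{S4}, $F=O(a)$ means that $\|F(t)\|_{H^n}\lesssim a$ on $[0,T/\eps]$ for any prescribed $n$, provided that $N$ is large in terms of $n$. The proofs have finitely many steps, each of which loses a fixed number of derivatives.

\section{A uniform bound for hyperbolic asymmetric Bessel functions}\label{S2}

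For $x,t\in\R$ and $k>0$, define
\[
\mathcal J(x,t,k)=\int_0^1e^{i(x\xi+t\omega(r))}\,\frac{d\xi}r .
\]
If $\omega(r)$ is replaced by $r$, the substitution $\xi=k\sinh\theta$ turns this into an integral of $e^{ik(x\sinh\theta+t\cosh\theta)}$ over an interval starting at $\theta=0$. It is thus a hyperbolic counterpart of the function $J_+$ of \cite{PSST}. Note that $\mathcal J(0,0,k)\sim\log(1/k)$ as $k\to0$.

\begin{proposition}\label{bessel}
For each $\beta\ge0$ there is $C_\beta$ such that $|\im\mathcal J(x,t,k)|\le C_\beta$ for all $x,t\in\R$, $k>0$ and $\mu\in(0,1]$.
\end{proposition}

We use van der Corput's lemma \cite[Chapter VIII]{St}: if $\Phi$ is real, $j\ge2$ and $|\Phi^{(j)}|\ge a>0$ on an interval $I$, then $|\int_Ie^{i\Phi}|\le C_ja^{-1/j}$.

\begin{proof}
Set $e^\theta=\xi+r$. Then
\[
\xi=\tfrac12(e^\theta-k^2e^{-\theta}),\qquad r=\tfrac12(e^\theta+k^2e^{-\theta}),\qquad d\xi/r=d\theta .
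\]
Hence $\im\mathcal J=\int\sin\Phi\,d\theta$, taken over $\log k<\theta<\log(1+\sqrt{1+k^2})$, with
\[
\Phi(\theta)=pe^\theta+qe^{-\theta}+t\mu^{-1/2}h_\beta(\sqrt\mu\,r),\qquad p=\frac{t+x}2,\quad q=\frac{k^2(t-x)}2 .
\]
If $k\ge1$, the range of $\theta$ has length less than $1$ and we are done. Let $k<1$, and let $\ell$ be a large constant depending only on $\beta$. The part of the range outside the possibly empty interval $I=[\log k+\ell,-\ell]$ has length at most $2\ell+1$. It therefore suffices to bound the integral over $I$.

\smallskip
\noindent\emph{Derivatives of the phase.} On $I$, both $k^2e^{-2\theta}$ and $\mu e^{2\theta}$ are at most $e^{-2\ell}$. By Lemma \ref{sym}(i), for some $\nu\in\{3,5\}$ and some $\lambda\in\R$ independent of $\theta$,
\[
t\mu^{-1/2}h_\beta(\sqrt\mu\,r)=\lambda e^{\nu\theta}\big(1+\rho(k^2e^{-2\theta},\mu e^{2\theta})\big).
\]
Here $\rho$ is analytic near the origin, vanishes there, and depends only on $\beta$. Put $\mathcal W(\theta)=|p|e^\theta+|q|e^{-\theta}+|\lambda|e^{\nu\theta}$. Then, on $I$,
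\[
\big|\Phi^{(j)}-pe^\theta-(-1)^jqe^{-\theta}-\nu^j\lambda e^{\nu\theta}\big|\le Ce^{-2\ell}\,\mathcal W,\qquad 0\le j\le4,
\]
with $C$ independent of $\ell$. The matrix with rows $(1,(-1)^j,\nu^j)$, $j=1,2,3$, is invertible because $1,-1,\nu$ are distinct and non-zero. Fixing $\ell$ large, we obtain on $I$
\begin{equation}\label{der}
\max_{1\le j\le3}|\Phi^{(j)}|\gtrsim\mathcal W,\qquad \max_{0\le j\le4}|\Phi^{(j)}|\lesssim\mathcal W .
\end{equation}

\noindent\emph{Summation over scales.} Cut $I$ into consecutive intervals $I_i$ of small fixed length $\ell_0$, the last one possibly shorter. Let $\mathcal W_i$ be the value of $\mathcal W$ at the left endpoint of $I_i$, so that $\mathcal W\sim\mathcal W_i$ on $I_i$. By \eqref{der}, if $\ell_0$ is small enough, there is $j\in\{1,2,3\}$ with $|\Phi^{(j)}|\gtrsim\mathcal W_i$ on all of $I_i$.

Suppose that $\mathcal W_i\ge1$. If $j\ge2$ we apply van der Corput's lemma. If $j=1$ we integrate by parts and use $|\Phi''|\lesssim\mathcal W_i$. In both cases $|\int_{I_i}e^{i\Phi}|\lesssim\mathcal W_i^{-1/3}$. If $\mathcal W_i\le1$, we use instead $|\sin\Phi|\le|\Phi|\lesssim\mathcal W_i$. Thus
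\[
\Big|\int_I\sin\Phi\,d\theta\Big|\lesssim\sum_i\min\big(\mathcal W_i,\mathcal W_i^{-1/3}\big).
\]
If $a_i$ is the largest of the three terms of $\mathcal W_i$, the $i$-th summand is at most $3\min(a_i,a_i^{-1/3})$. Each of the three terms is either zero or a geometric sequence in $i$, of ratio $e^{\ell_0}$, $e^{-\ell_0}$ or $e^{\nu\ell_0}$. The sum is therefore bounded independently of $p,q,\lambda$.
\end{proof}

\section{Low frequency estimates for the FDKP flow}\label{S3}

The corrector involves the singular multipliers
\[
\mathcal M=\{\Lambda^{-1},\ B^{-1},\ \partial_xB^{-2},\ \gamma\partial_yB^{-2}\},
\]
whose symbols are all bounded by $1/r$. For $g\in H^n$ with $\widehat g/r\in L^1$, set
\[
[g]_n=\|g\|_{H^n}+\sum_{\fm\in\mathcal M}\|\fm g\|_{W^{n,\infty}} .
\]
Since each $\fm\Lambda$ is a bounded multiplier, the Sobolev embedding gives
\begin{equation}\label{Lg}
[\Lambda g]_n\lesssim\|g\|_{H^{n+2}} .
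\end{equation}

\begin{lemma}\label{lin}
For all $t\in\R$ and $n\in\mathbb N$, we have $[e^{tL\Lambda}f]_n\lesssim\|f\|_{W^{n+3,1}}$.
\end{lemma}

\begin{proof}
As $|\widehat f|\lesssim\varpi^{-n-3}\|f\|_{W^{n+3,1}}$, the $H^n$ bound is clear. Derivatives commute with multipliers, so it remains to prove $\|\fm e^{tL\Lambda}f\|_{L^\infty}\lesssim\|f\|_{W^{3,1}}$.

The frequencies $|\xi|>1$ contribute at most $\|\widehat f\|_{L^1}\lesssim\|f\|_{W^{3,1}}$. The remaining part is the convolution of $(1-\partial_y^2)f\in L^1$ with
\[
\frac1{4\pi^2}\int_\R\frac{e^{iy\eta}}{1+\eta^2}\,I_\fm(x,t,\eta)\,d\eta,\qquad I_\fm=\int_{-1}^1e^{ix\xi+it\sigma\omega(r)}\,\fm(\xi,\eta)\,d\xi .
\]
It is enough to bound $I_\fm$ uniformly for $\eta\ne0$. The symbol of $\Lambda^{-1}$ is $-i\sigma/r$, and splitting at $\xi=0$ gives
\[
I_{\Lambda^{-1}}=-i\big(\mathcal J-\overline{\mathcal J}\big)=2\im\mathcal J(x,t,k).
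\]
This is bounded by Proposition \ref{bessel}. For the other multipliers we write
\[
B^{-1}=\tfrac12\Lambda^{-1}+\tfrac12A\Lambda^{-1}B^{-1},\qquad \partial_xB^{-2}=\tfrac12B^{-1}-\tfrac12AB^{-2}.
\]
The symbols of $A\Lambda^{-1}B^{-1}$, $AB^{-2}$ and $\gamma\partial_yB^{-2}$ are bounded by $k/(\xi^2+k^2)$, whose integral in $\xi$ is $\pi$.
\end{proof}

We treat the two parts of Theorem \ref{T1} together by setting
\[
\kappa=1\ \text{ in case (i)},\qquad \kappa=\gamma^{-1/2}\log^{1/2}(3+\delta^{-1})\ \text{ in case (ii)}.
\]
In both cases $\kappa\ge1$.

\begin{proposition}\label{dec}
Under the assumptions of Theorem \ref{T1}, we can write $u_\pm=u_\pm^\sharp+u_\pm^\flat$, where $u_\pm^\flat$ solves the linear part of \eqref{FDKP} and $u_\pm^\sharp,u_\pm^\flat=O(1)$. Moreover, for any prescribed $n$ and $N$ large, on $[0,T/\eps]$,
\begin{gather}
[u^\sharp_\pm]_n\lesssim\kappa,\qquad \|u^\flat_\pm\|_{W^{n,\infty}}+\|Ru^\flat_\pm\|_{W^{n,\infty}}\lesssim\delta\kappa,\label{d1}\\
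\partial_tu_\pm^\sharp=\mp\Lambda u_\pm^\sharp+\delta F_\pm,\qquad [F_\pm]_n\lesssim1 .\label{d2}
\end{gather}
\end{proposition}

\begin{proof}
Since $\partial_x=\Lambda R_1$, Duhamel's formula reads
\[
u_\pm(t)=e^{\mp tL\Lambda}u^0_\pm\mp\frac{3\eps}4\Lambda\int_0^te^{\mp(t-t')L\Lambda}R_1(u_\pm^2)(t')\,dt' .
\]
By \eqref{Lg} and $\eps t\le T$, the last term is bounded for $[\cdot]_n$.

In case (i), take $u^\flat_\pm=0$. The free term is then bounded for $[\cdot]_n$ by Lemma \ref{lin} and \eqref{Lg}.

In case (ii), take $u_\pm^\flat=e^{\mp tL\Lambda}\mathbf 1_{|D|\le\delta}\,u_\pm^0$. The set $\{r\le\delta\}$ has area $\pi\delta^2/\gamma$, so the Cauchy--Schwarz inequality in frequency gives the second bound in \eqref{d1}. The same inequality gives
\[
\big[e^{\mp tL\Lambda}\mathbf 1_{|D|>\delta}\,u^0_\pm\big]_n\lesssim\Big(1+\iint_{r>\delta}\frac{d\xi\,d\eta}{r^2\varpi^4}\Big)^{1/2}\|u_\pm^0\|_{H^{n+2}}\lesssim\kappa .
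\]
Finally, in both cases $\delta F_\pm=\mp\Lambda\big((L-1)u_\pm^\sharp+\frac{3\eps}4R_1(u_\pm^2)\big)$. Hence \eqref{d2} follows from \eqref{Lg} and Lemma \ref{sym}(ii).
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\subsection{Reduction to a quadratic system}

Set $w=M\Lambda\psi$, so that $M\nabla\psi=Rw$, and define
\[
\mathcal P(\zeta,w)=\begin{pmatrix}\partial_t\zeta+L\Lambda w+\eps\nabla\cdot(\zeta Rw)\\[2pt] \partial_tw+L\Lambda\zeta+\frac\eps2\Lambda|Rw|^2\end{pmatrix}.
\]

\begin{lemma}\label{cons}
Under $(\mathrm H_N)$ we have $(\zeta,w)=O(1)$ and $\mathcal P(\zeta,w)=O(\eps\mu)$.
\end{lemma}

\begin{proof}
We use two facts from \cite[Theorems 3.15 and 3.21]{La}, valid uniformly for $\eps,\mu,\gamma\in(0,1]$ when $1+\eps\zeta\ge h_0>0$. First, for $n\ge3$,
\begin{equation}\label{DN}
\|G[\eps\zeta]g\|_{H^n}\le\mu\,C(h_0^{-1},\|\zeta\|_{H^{n+2}})\,\|\nabla g\|_{H^{n+2}} .
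\end{equation}
Second, the shape derivative formula gives, for $a\in[0,1]$,
\begin{gather*}
\frac d{da}G[a\eps\zeta]\psi=-\eps G[a\eps\zeta](\zeta b_a)-\eps\mu\nabla\cdot\big(\zeta(\nabla\psi-a\eps b_a\nabla\zeta)\big),\\
b_a=\frac{G[a\eps\zeta]\psi+a\eps\mu\nabla\zeta\cdot\nabla\psi}{1+a^2\eps^2\mu|\nabla\zeta|^2}.
\end{gather*}
By \eqref{DN}, $b_a=O(\mu)$ and $G[a\eps\zeta](\zeta b_a)=O(\mu^2)$. We integrate in $a$ and use $G[0]=-\mu\mathcal T\Delta$. System \eqref{WW} becomes
\[
\partial_t\zeta+\mathcal T\Delta\psi+\eps\nabla\cdot(\zeta\nabla\psi)=O(\eps\mu),\qquad
\partial_t\psi+(1-\beta\mu\Delta)\zeta+\frac\eps2|\nabla\psi|^2=O(\eps\mu).
\]
Now apply $M\Lambda$ to the second equation. We have $\mathcal TM^{-1}=M(1-\beta\mu\Delta)=L$. By Lemma \ref{sym}(ii), replacing $M$ by $1$ or $\nabla\psi$ by $Rw$ in the quadratic terms costs $O(\eps\mu)$.
\end{proof}

\subsection{Energy estimate}

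\begin{lemma}\label{stab}
Let $(\zeta,w)$ and $(\zeta',w')$ be $O(1)$, and let $\mathcal P(\zeta,w)$ and $\mathcal P(\zeta',w')$ be $O(\eps\delta\kappa)$. Then, on $[0,T/\eps]$,
\[
\|(\zeta-\zeta',w-w')(t)\|_{H^s}\lesssim\|(\zeta-\zeta',w-w')(0)\|_{H^s}+\eps+\eps\delta\kappa t .
\]
\end{lemma}

\begin{proof}
Let $\vartheta=\zeta-\frac\eps4\zeta^2$ and $V=Rw$. Then $\nabla\cdot V=\Lambda w$, and $\frac12\nabla|V|^2=(V\cdot\nabla)V$ because $V$ is curl free for $\nabla$. Multiply the first component of $\mathcal P$ by $1-\frac\eps2\zeta$ and apply $R$ to the second. Replacing $L$ by $1$ and $\zeta$ by $\vartheta$ in the quadratic terms, and discarding cubic terms, costs $O(\eps\delta)$. We obtain
\begin{align*}
\partial_t\vartheta+L\nabla\cdot V+\eps\big(V\cdot\nabla\vartheta+\tfrac12\vartheta\nabla\cdot V\big)&=O(\eps\delta\kappa),\\
\partial_tV+L\nabla\vartheta+\eps\big((V\cdot\nabla)V+\tfrac12\vartheta\nabla\vartheta\big)&=O(\eps\delta\kappa).
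\end{align*}
For $Y=(\vartheta,V)$ this has the form $\partial_tY+\mathcal AY+\eps\sum_j\mathcal A_j(Y)\nabla_jY=O(\eps\delta\kappa)$. Here $\mathcal A$ is a skew-adjoint Fourier multiplier, and the matrices $\mathcal A_j(Y)$ are symmetric and linear in $Y$. The same holds for $Y'$, so $d=Y-Y'$ satisfies
\[
\partial_td+\mathcal Ad+\eps\sum_j\big(\mathcal A_j(Y)\nabla_jd+\mathcal A_j(d)\nabla_jY'\big)=O(\eps\delta\kappa).
\]
Both $Y$ and $Y'$ are bounded in $W^{s+1,\infty}$. Differentiating up to order $s$ and integrating by parts gives $\frac d{dt}\|d\|_{H^s}\lesssim\eps\|d\|_{H^s}+\eps\delta\kappa$. We conclude by Gronwall's lemma, since $\eps t\le T$, $\vartheta-\zeta=O(\eps)$, $\vartheta'-\zeta'=O(\eps)$, and $R$ is an isometry.
\end{proof}

\subsection{Construction of the corrector}

For a pair $U=(u_+,u_-)$, write $Z=u_++u_-$ and $W=u_+-u_-$. If $U$ solves \eqref{FDKP}, then
\begin{equation}\label{res}
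\mathcal P(Z,W)=\eps\cQ(U),\qquad
\cQ(U)=\begin{pmatrix}\nabla\cdot(Z\,RW)-\frac34\partial_x(u_+^2-u_-^2)\\[2pt] \frac12\Lambda|RW|^2-\frac34\partial_x(u_+^2+u_-^2)\end{pmatrix}.
\end{equation}
This residual is only of order $\eps$, and we must cancel it. Let $\partial_0$ denote differentiation along the flow of the wave equation. It acts on linear and quadratic expressions in $U$ through the Leibniz rule and
\[
\partial_0u_\pm=\mp\Lambda u_\pm .
\]

\begin{proposition}\label{corr}
There is a bilinear map $\cK=(\cK_1,\cK_2)$ such that
\begin{equation}\label{K1}
\|\cK(U,U')\|_{H^n}\lesssim[U]_{n+2}\|U'\|_{H^{n+2}}+\|U\|_{H^{n+2}}[U']_{n+2},
\end{equation}
and such that, with $\cK$ evaluated at $(U,U)$,
\begin{equation}\label{K2}
\big\|\partial_0\cK+\Lambda(\cK_2,\cK_1)+\cQ(U)\big\|_{H^n}\lesssim\gamma^2[U]_{n+2}\|U\|_{H^{n+2}} .
\end{equation}
\end{proposition}

\begin{proof}
We define $\cK(U,U)$ as the sum of three quadratic expressions $(\zeta_i,w_i)$, and $\cK(U,U')$ by polarisation. Each piece adds $(\partial_0\zeta_i+\Lambda w_i,\ \partial_0w_i+\Lambda\zeta_i)$ to the expression in \eqref{K2}. We call a term \emph{negligible} if its $H^n$ norm is bounded by the right-hand side of \eqref{K2}.

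\smallskip
\noindent\emph{Step 1: removal of the null form.} Let $\Psi=\Lambda^{-1}W$. Then $\nabla\Psi=RW$, $\partial_0\Psi=-Z$ and $\partial_0Z=-\Delta\Psi$. Define
\[
\zeta_1=\tfrac12Z^2-\Psi\Delta\Psi-\tfrac12|\nabla\Psi|^2,\qquad w_1=-\Lambda(\Psi Z).
\]
We compute
\[
\partial_0\zeta_1=\Psi\Delta Z+\nabla\Psi\cdot\nabla Z,\qquad \Lambda w_1=-\Delta(\Psi Z),\qquad \partial_0w_1=\Lambda(Z^2+\Psi\Delta\Psi).
\]
It follows that
\[
\partial_0\zeta_1+\Lambda w_1+\nabla\cdot(Z\nabla\Psi)=0,\qquad \partial_0w_1+\Lambda\zeta_1+\tfrac12\Lambda|\nabla\Psi|^2=\tfrac32\Lambda(Z^2).
\]
With $S_\pm=u_+^2\pm u_-^2$, what remains to be cancelled is
\begin{equation}\label{rem}
\Big(-\tfrac34\partial_xS_-,\ \ \big(\tfrac32\Lambda-\tfrac34\partial_x\big)S_++3\Lambda(u_+u_-)\Big).
\end{equation}

\noindent\emph{Step 2: interaction of opposite waves.} Let $\chi_\pm=B^{-1}u_\pm$ and $\Theta=\chi_+\chi_-$. Since $\partial_0^2\chi_\pm=\Delta\chi_\pm$, we have
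\[
(\partial_0^2-\Delta)\Theta=-2\big(\Lambda\chi_+\,\Lambda\chi_-+\partial_x\chi_+\,\partial_x\chi_-\big)-2\gamma^2\partial_y\chi_+\,\partial_y\chi_- .
\]
Substituting $\Lambda=\frac12(B+A)$ and $\partial_x=\frac12(B-A)$ gives
\[
(\partial_0^2-\Delta)\Theta=-u_+u_--\Gamma,\qquad \Gamma=A\chi_+\,A\chi_-+2\gamma^2\partial_y\chi_+\,\partial_y\chi_- .
\]
Define
\[
\zeta_2=-3\Delta\Theta,\qquad w_2=3\Lambda\partial_0\Theta .
\]
Then $\partial_0\zeta_2+\Lambda w_2=0$ and $\partial_0w_2+\Lambda\zeta_2=-3\Lambda(u_+u_-)-3\Lambda\Gamma$. This cancels the last term of \eqref{rem}.

We claim that $\Lambda\Gamma$ is negligible. Its norm equals that of $\nabla\Gamma$. By \eqref{AB}, $\nabla\Gamma$ is a linear combination of the terms
\[
\gamma^2\,(\partial_y^2\nabla B^{-2}u_\pm)\,(AB^{-1}u_\mp)\qquad\text{and}\qquad\gamma^2\,(\partial_yB^{-1}u_\pm)\,(\partial_y\nabla B^{-1}u_\mp).
\]
In each product the first factor is bounded in $W^{n,\infty}$ by $[U]_{n+2}$. The second is bounded in $H^n$ by $\|U\|_{H^{n+1}}$, because $AB^{-1}$ and $\nabla B^{-1}$ are bounded multipliers. This proves the claim.

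\smallskip
\noindent\emph{Step 3: self-interaction.} By \eqref{AB},
\[
\partial_0(u_\pm^2)=\mp\partial_x(u_\pm^2)\mp2\gamma^2u_\pm\,\partial_y^2B^{-1}u_\pm,
\]
and the last term is negligible. So $\partial_0S_\pm=-\partial_xS_\mp$ up to negligible terms. Define
\[
\zeta_3=a_1S_+,\quad w_3=a_2S_-,\qquad a_1=-\frac34\,\frac{2+R_1}{1+R_1},\quad a_2=-\frac34\,\frac{R_1}{1+R_1}.
\]
These multipliers are bounded since $0\le R_1\le1$. Recall that $\partial_x=R_1\Lambda$. After all three steps, and up to negligible terms, we are left with
\[
\Big(\big(a_2-R_1a_1-\tfrac34R_1\big)\Lambda S_-,\ \ \big(a_1-R_1a_2+\tfrac32-\tfrac34R_1\big)\Lambda S_+\Big).
\]
Both multipliers vanish identically, which proves \eqref{K2}.

\smallskip
To prove \eqref{K1}, note that
\[
\Delta\Theta=\chi_+\Delta\chi_-+2\nabla\chi_+\cdot\nabla\chi_-+\chi_-\Delta\chi_+,\qquad \partial_0\Theta=\chi_+\Lambda\chi_--\chi_-\Lambda\chi_+ .
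\]
The functions $\nabla\Psi$, $\nabla\chi_\pm$ and $\Lambda\chi_\pm$ are images of $U$ under bounded multipliers. Hence each product in $\cK$ contains at most one undifferentiated factor $\Psi$ or $\chi_\pm$. We place that factor in $W^{n+1,\infty}$ and the other in a Sobolev space. The remaining products are estimated in the algebra $H^{n+2}$.
\end{proof}

\subsection{The error estimate}

By $(\mathrm H_N)$ we always have $\mathcal E_s\lesssim1$, so we may assume that $\eps\kappa\le1$. Let $U=U^\sharp+U^\flat$ and $F=(F_+,F_-)$ be as in Proposition \ref{dec}, and set
\[
K=\cK(U^\sharp,U^\sharp),\qquad (\zeta',w')=(Z,W)+\eps K .
\]
By \eqref{K1} and \eqref{d1}, $K=O(\kappa)$. Hence $(\zeta',w')=O(1)$. Using \eqref{res} and \eqref{d2}, we find
\begin{align*}
\mathcal P(\zeta',w')={}&\eps\big(\partial_0K+\Lambda(K_2,K_1)+\cQ(U^\sharp)\big)+\eps\big(\cQ(U)-\cQ(U^\sharp)\big)\\
&+\eps\delta\big(\cK(F,U^\sharp)+\cK(U^\sharp,F)\big)+\eps(L-1)\Lambda(K_2,K_1)+\eps\mathcal N,
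\end{align*}
where $\mathcal N$ collects the quadratic terms with at least one factor $\eps K$. The five terms are bounded as follows.
\begin{itemize}
\item The first is $O(\eps\gamma^2\kappa)$ by \eqref{K2}.
\item The second is $O(\eps\delta\kappa)$ by \eqref{d1}, since each of its products has a factor $u^\flat_\pm$ or $Ru^\flat_\pm$.
\item The third is $O(\eps\delta\kappa)$ by \eqref{K1}, \eqref{d1} and \eqref{d2}.
\item The fourth is $O(\eps\mu\kappa)$ by Lemma \ref{sym}(ii).
\item The fifth is $O(\eps^2\kappa)$ because $\eps\kappa\le1$.
\end{itemize}
Thus $\mathcal P(\zeta',w')=O(\eps\delta\kappa)$. At $t=0$ we have $(Z,W)=(\zeta,w)$, so the initial difference is $O(\eps\kappa)$. Lemmas \ref{cons} and \ref{stab} now give
\[
\|(\zeta-Z,w-W)(t)\|_{H^s}\lesssim\eps\kappa(1+\delta t).
\]
Since $M\nabla\psi-RW=R(w-W)$, Theorem \ref{T1} follows.\qed

\subsection{Optimality of the rate}\label{opt}

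Consider the KP regime and the data of Theorem \ref{T2}, so that $u_-\equiv0$. The function $\varrho=\frac12(\zeta-w)$ vanishes at $t=0$ and satisfies $2\|\varrho\|_{L^2}\le\mathcal E_0$. By Lemma \ref{cons},
\[
\partial_t\varrho-L\Lambda\varrho=-\frac\eps2\Big(\nabla\cdot(\zeta Rw)-\frac12\Lambda|Rw|^2\Big)+O(\eps^2).
\]
Let $\eps\to0$ with $t$ in a fixed bounded interval. By dominated convergence in frequency, $R$ converges strongly to $(1,0)$ and $e^{tL\Lambda}$ to $e^{t\partial_x}$. By Duhamel's formula and Theorem \ref{T1}, $u_+$, $\zeta$ and $w$ all converge to $f(x-t,y)$ in $H^3$. Therefore $\varrho/\eps$ converges in $L^2$ to the solution of $(\partial_t-\partial_x)\varrho_0=-\frac14\partial_x(f^2)(x-t,y)$ with zero datum, namely
\[
\varrho_0=\tfrac18\big(f^2(x-t,y)-f^2(x+t,y)\big).
\]
This is non-zero for every $t>0$. Hence $\liminf_{\eps\to0}\eps^{-1}\mathcal E_0(t)>0$.

\section{Proof of Theorem \ref{T2}}\label{S5}

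Write $j=j(f)$. Since $\alpha<1$, Theorem \ref{T1}(i) allows us to replace $\zeta$ by $u_+$. We pass to the variables $(\tau,x-t,y)$ with $\tau=\eps t$, and call the two solutions $u$ and $v$. They solve
\[
\partial_\tau u+ip_\eps(D)u+\tfrac34\partial_x(u^2)=0,\qquad \partial_\tau v+ip(D)v+\tfrac34\partial_x(v^2)=0
\]
on $[0,T]$ with datum $f$, where
\[
p_\eps=\frac{\sigma\omega(r)-\xi}\eps,\qquad p=\frac{\eta^2}{2\xi}+b\xi^3,\qquad b=\frac12\Big(\beta-\frac13\Big).
\]
In these variables $v$ does not depend on $\eps$. In this section $O(\cdot)$ and $o(\cdot)$ have their usual pointwise meaning, and $n$ is a large integer, which $N$ is chosen to exceed.

\subsection{Reduction to an explicit quantity}

Let $\tilde u$ solve $\partial_\tau\tilde u+ip_\eps(D)\tilde u+\frac34\partial_x(v^2)=0$ with datum $f$, and put $g=\tilde u-v$. Then
\begin{equation}\label{g}
\widehat g=E\widehat f-\frac{3i}4\xi\big(J(p_\eps)-J(p)\big),
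\end{equation}
where
\[
E=e^{-i\tau p_\eps}-e^{-i\tau p},\qquad J(P)=\int_0^\tau e^{-i(\tau-\tau')P}\,\widehat{v^2}(\tau',\xi,\eta)\,d\tau' .
\]
We will prove that
\begin{equation}\label{goal}
\sup_{0\le\tau\le T}\|g\|_{H^{s+1}}\lesssim\eps^\alpha,\qquad \|\widehat g(\tau)\|_{L^2(\mathcal B_\eps)}\ge c_\tau\,\eps^\alpha\quad(0<\tau\le T,\ \eps\text{ small}).
\end{equation}
Here $c_\tau>0$ and $\mathcal B_\eps=[\eps^{1/3},2\eps^{1/3}]\times I$, for a suitable compact interval $I$ not containing $0$.

These bounds imply the theorem. Indeed, $d=u-\tilde u$ satisfies
\[
\partial_\tau d+ip_\eps(D)d+\tfrac34\partial_x\big((u+v)(d+g)\big)=0,\qquad d(0)=0 .
\]
The energy estimate gives $\|d\|_{H^s}\lesssim\sup_\tau\|g\|_{H^{s+1}}\lesssim\eps^\alpha$. As $u-v=d+g$, this is the upper bound. Next, Duhamel's formula gives
\[
|\widehat d|\lesssim|\xi|\sup_\tau\|u^2-v^2\|_{L^1}\lesssim|\xi|\eps^\alpha .
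\]
Hence $\|\widehat d\|_{L^2(\mathcal B_\eps)}\lesssim\eps^{\alpha+1/2}$, and the lower bound follows from \eqref{goal}.

\subsection{The upper bound}

Let $\Omega=\min(1,\eps\eta^4|\xi|^{-3})$. Lemma \ref{sym}(iii) and a direct computation give
\begin{equation}\label{Om}
\min(1,|p_\eps-p|)\lesssim\Omega+\eps\varpi^5,\qquad \big\||\xi|^m\Omega\big\|_{L^2_\xi}=C_m(\eps\eta^4)^{(2m+1)/6}\quad(m=0,1,2).
\end{equation}
By the definition of $j$, we have $|\widehat f|\lesssim|\xi|^j\varpi^{-n}$. So the first term in \eqref{g} contributes at most $C\eps^\alpha$ to $\|g\|_{H^{s+1}}$. Moreover $v^2$ is bounded in $W^{n,1}$, so $|\widehat{v^2}|\lesssim\varpi^{-n}$. By \eqref{Om} with $m=1$, the second term contributes at most $C\eps^{1/2}$. This settles the cases $j=0$ and $j=1$.

For $j\ge1$ we can say more. Then $f\in\partial_x\mathcal S$, and Duhamel's formula shows that $\partial_x^{-1}v\in C([0,T];H^N)$. Hence $v\in C^1([0,T];H^{N-3})$. It follows that $\widehat{v^2}$ and $\partial_\tau\widehat{v^2}$ are jointly continuous in $(\tau,\xi,\eta)$ and bounded by $C\varpi^{-n}$. An integration by parts in $\tau'$ yields
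\[
|J(P)|+|\partial_PJ(P)|\lesssim\langle P\rangle^{-1}\varpi^{-n}.
\]
We use the mean value theorem if $|p_\eps-p|\le1$ and the triangle inequality otherwise. This gives
\[
|J(p_\eps)-J(p)|\lesssim\min(1,|p_\eps-p|)\big(\langle p_\eps\rangle^{-1}+\langle p\rangle^{-1}\big)\varpi^{-n}.
\]
By Lemma \ref{sym}(iii) and $r\le|\xi|+\sqrt\eps|\eta|$, we obtain
\[
|\xi|\,|J(p_\eps)-J(p)|\lesssim\varpi^{6-n}\Big(\frac{\xi^2\,\Omega}{\eta^2}+\frac{\sqrt\eps\,|\xi|\,\Omega}{|\eta|}+\eps\Big).
\]
By \eqref{Om}, the first two terms in the bracket have $L^2_\xi$ norms $C\eps^{5/6}|\eta|^{4/3}$ and $C\eps|\eta|$. The second term in \eqref{g} therefore contributes at most $C\eps^{5/6}$. This proves the first half of \eqref{goal}.

\subsection{The lower bound}

Fix $\tau\in(0,T]$ and write $\xi=\eps^{1/3}\xi'$ on $\mathcal B_\eps$. By Lemma \ref{sym}(iii), uniformly on $\mathcal B_\eps$ as $\eps\to0$,
\begin{equation}\label{box}
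p=\frac{\eta^2}{2\xi}(1+o(1)),\qquad p_\eps-p=-\frac{\eta^4}{8\xi'^3}+o(1),\qquad |E|=\big|e^{i\tau\eta^4/(8\xi'^3)}-1\big|+o(1).
\end{equation}
We claim that, uniformly on $\mathcal B_\eps$,
\begin{equation}\label{asym}
\widehat g=\xi^j\big(A_j(\eta)E+o(1)\big),
\end{equation}
where
\[
A_0=\widehat f(0,\eta),\qquad A_1=\partial_\xi\widehat f(0,\eta),\qquad A_2=\frac12\partial_\xi^2\widehat f(0,\eta)+\frac3{2\eta^2}\widehat{f^2}(0,\eta).
\]
The second term in \eqref{g} is $O(\xi)$ if $j=0$. It is $O(\xi/p)=O(\xi^2)$ if $j=1$. In these two cases \eqref{asym} is Taylor's formula for $\widehat f$.

If $j=2$, we integrate by parts once and apply the Riemann--Lebesgue lemma, which holds uniformly for a compact family of continuous functions. For $P\in\{p,p_\eps\}$ we get
\[
J(P)=\frac1{iP}\Big(\widehat{v^2}(\tau,\xi,\eta)-e^{-i\tau P}\widehat{f^2}(\xi,\eta)+o(1)\Big).
\]
Since $p_\eps/p\to1$, the second term in \eqref{g} equals $\frac{3\xi^2}{2\eta^2}\big(E\,\widehat{f^2}(0,\eta)+o(1)\big)$. This proves \eqref{asym}.

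The function $A_j$ is continuous for $\eta\neq0$ and does not vanish identically. For $j=0,1$ this is the definition of $j$. For $j=2$ it holds because $\eta^2A_2(\eta)\to\frac32\|f\|_{L^2}^2>0$ as $\eta\to0$. Choose $I$ so that $A_j\ne0$ on $I$. Then \eqref{box} and \eqref{asym} give
\[
\lim_{\eps\to0}\eps^{-(2j+1)/3}\|\widehat g(\tau)\|_{L^2(\mathcal B_\eps)}^2=\int_I\int_1^2\xi'^{2j}|A_j(\eta)|^2\big|e^{i\tau\eta^4/(8\xi'^3)}-1\big|^2\,d\xi'\,d\eta>0 .
\]
This is the second half of \eqref{goal}.\qed

\section{Appendix}

We record the properties of the symbols used above. Recall that $b=\frac12(\beta-\frac13)$.

\begin{lemma}\label{sym}
Let $\beta\ge0$.
\begin{itemize}
\item[(i)] Near $0$ we have $h_\beta(z)=c\,z^\nu(1+z^2\rho_1(z^2))$ with $\rho_1$ analytic. Here $(\nu,c)=(3,b)$ if $\beta\ne\frac13$, and $(\nu,c)=(5,\frac1{90})$ if $\beta=\frac13$. For all $z\ge0$, $|h_\beta(z)|\lesssim z^3$ and $|h_\beta(z)-bz^3|\lesssim z^5$.
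\item[(ii)] The symbols of $L$ and $M$ satisfy $0<M\le1$ and $|L-1|+|M-1|\lesssim\mu r^2$.
\item[(iii)] If $\eps=\mu=\gamma^2$, then
\[
\Big|p_\eps-p+\frac{\eps\eta^4}{2\xi(r+|\xi|)^2}\Big|\lesssim\eps\varpi^5,\qquad \langle p_\eps\rangle^{-1}+\langle p\rangle^{-1}\lesssim\frac{r\varpi^3}{\eta^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The function $(1+\beta z^2)z^{-1}\tanh z$ is even and analytic near $0$, with expansion
\[
1+\Big(\beta-\frac13\Big)z^2+\Big(\frac2{15}-\frac\beta3\Big)z^4+\cdots .
\]
It grows at most linearly at infinity. Taking square roots gives (i) and the bound on $L$. The bounds on $M$ follow in the same way.

For (iii), the identity $r^2-\xi^2=\eps\eta^2$ gives
\[
p_\eps=\frac{\sigma\eta^2}{r+|\xi|}+\sigma\eps^{-3/2}h_\beta(\sqrt\eps\,r),\qquad \frac{\sigma\eta^2}{r+|\xi|}-\frac{\eta^2}{2\xi}=-\frac{\eps\eta^4}{2\xi(r+|\xi|)^2}.
\]
By (i), $|\eps^{-3/2}h_\beta(\sqrt\eps\,r)-br^3|\lesssim\eps r^5$. Also $0\le r^3-|\xi|^3\lesssim\eps\eta^2r$. This proves the first estimate. The formulas for $p_\eps$ and $p$ also show that $\eta^2/(2r)\le|P|+C\varpi^3\lesssim\langle P\rangle\varpi^3$ for $P\in\{p,p_\eps\}$, which is the second estimate.
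\end{proof}

\end{document}
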